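\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aff}{\widetilde{\mathfrak{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Rev}{Rev}

\title{Finite and Affine Higher Bruhat Orders via Last Ascents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E16; Secondary 05A05, 06A07, 20F55.}
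\keywords{Higher Bruhat orders, affine permutations, consistent sets, reduced words}

\begin{document}

\begin{abstract}
Billey, Chau, and Liu defined higher Bruhat orders $\cB_w(n,k)$ for
permutations and affine permutations $w$. They identified these orders with
ranked posets of consistent sets having a unique minimum and maximum, for all
$k$ when $w$ is a permutation and for $k\le 2$ when $w$ is affine. Their proofs
use long case analyses and three computer verifications. We give a short,
self-contained proof of both theorems. A rule depending only on the parity of
the last ascent of a set extends every consistent set for $w$ to a consistent
set in the sense of Ziegler. A single lemma about the latter then gives
acyclicity of the reversal graphs in the finite and affine cases. We also show
that the conjectured extension to affine permutations fails for $k=3$.
\end{abstract}

\maketitle
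\tableofcontents

\section{Introduction}

Manin and Schechtman \cite{MS} constructed a tower of posets $\cB(n,k)$, the
higher Bruhat orders, in which the maximal chains of one level, taken up to
commutation, form the next level. The tower begins with the weak order on
$\Sym_n$ and continues with the commutation classes of reduced words for the
longest permutation. Ziegler \cite{Ziegler} identified $\cB(n,k)$ with a poset
$\cC(n,k+1)$ of consistent families of $(k+1)$-subsets of $[n]$.

Following work of Elias \cite{Elias}, Hothem \cite{Hothem} replaced the longest
permutation by an arbitrary $w\in\Sym_n$. Billey, Chau, and Liu
\cite{BCLabs,BCL} then gave a direct construction that also makes sense in the
affine symmetric group $\Aff_n$. It starts from the set $\Inv_k(w)$ of
decreasing subsequences of $w$ of length $k$. Certain total orders on this set
are called admissible, and they form a set $\cA_w(n,k)$ whose commutation
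classes are the elements of $\cB_w(n,k)$. Each admissible order $\rho$ has a
reversal set $\Rev(\rho)\subseteq\Inv_{k+1}(w)$, and local conditions on
subsets of $\Inv_{k+1}(w)$ define a poset $\cC_w(n,k+1)$ of consistent sets. We
recall the definitions in Section~\ref{sec:prelim}. The two main theorems of
\cite{BCL} are as follows.

\begin{theorem}[Billey--Chau--Liu]\label{thm:finite}
Let $w\in\Sym_n$ and $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The map $\Rev$ is a poset isomorphism $\cB_w(n,k)\to\cC_w(n,k+1)$.
\item The poset $\cC_w(n,k+1)$ is ranked by cardinality, with minimum
$\emptyset$ and maximum $\Inv_{k+1}(w)$.
\item Listing the elements in the order in which they are added is a bijection
from the maximal chains of $\cC_w(n,k+1)$ to $\cA_w(n,k+1)$.
\end{enumerate}
\end{theorem}

For $w\in\Aff_n$, let $\cG(w)$ be the directed graph whose vertices are the
commutation classes of reduced words for $w$ and whose edges come from the braid
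moves $s_is_{i+1}s_i\to s_{i+1}s_is_{i+1}$.

\begin{theorem}[Billey--Chau--Liu]\label{thm:affine}
Let $w\in\Aff_n$.
\begin{enumerate}[label=(\alph*)]
\item The set $\cA_w(n,1)$ is in bijection with the weak order interval
$[\id,w]$, and $\cB_w(n,1)\cong\cC_w(n,2)\cong[\id,w]$.
\item The elements of $\cC_w(n,2)$ are the sets $\Inv_2(u)$ for $u\le w$.
\item The set $\cA_w(n,2)$ consists of the reflection orders for $w$. It is in
natural bijection with the reduced words for $w$ and with the maximal chains of
$\cC_w(n,2)$.
\item This bijection matches commutation classes and identifies $\cG(w)$ with
the directed Hasse diagram of $\cB_w(n,2)$.
\item The map $\Rev$ is an isomorphism $\cB_w(n,2)\to\cC_w(n,3)$, and these
posets are ranked, with a minimum and a maximum.
\item The commutation class of a reduced word determines, and is determined by,
the reversal set of its reflection order.
\item The maximal chains of $\cC_w(n,3)$ are in natural bijection with
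$\cA_w(n,3)$.
\end{enumerate}
\end{theorem}

Parts (d) and (e) confirm the conjecture of Elias, recorded in \cite{BCL}, that
$\cG(w)$ is acyclic with one source and one sink.

We give one short proof of both theorems. From \cite{BCL} we take the
definitions but none of the results, and we assume only the standard description
of the weak order. The main difficulty is to show that every consistent set $R$
is a reversal set, or equivalently that a certain graph $G_R$ is acyclic. We
remove the dependence on $w$ from this question. An \defn{ascent} of a set
$\{z_1<\dots<z_{k+1}\}$ is an index $i$ such that $z_i$ stands before $z_{i+1}$
in the one-line notation of $w$. Put
\begin{equation}\label{eq:L}
L=\{Z: |Z|=k+1,\ Z\text{ has an ascent, and its last ascent $i$ has $k-i$ odd}\}.
\end{equation}
We show that $R$ is consistent for $w$ exactly when $R\cup L$ is consistent in
Ziegler's sense, and that $G_R$ comes from an induced subgraph of the classical
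graph of $R\cup L$. For permutations, acyclicity is thereby reduced to the
classical case, whose proof takes a few lines. For affine permutations, the
lemma behind that proof also prevents a cycle from winding around the period. As
a by-product we obtain the following.

\begin{theorem}\label{thm:interval}
For $w\in\Sym_n$ and $k\ge1$, the map $R\mapsto R\cup L$ is an isomorphism from
$\cC_w(n,k+1)$ onto the interval $[L,\,L\cup\Inv_{k+1}(w)]$ of $\cC(n,k+1)$.
\end{theorem}

It is conjectured in \cite{BCL} that Theorem~\ref{thm:finite} holds for every
affine permutation and every $k$. Proposition~\ref{prop:counter} gives a
counterexample with $n=8$ and $k=3$, so the restriction on $k$ in
Theorem~\ref{thm:affine} cannot be dropped.

\subsection*{Related Work}

The only earlier proof of both theorems that we know is the one in \cite{BCL}.
It uses matrix statistics to analyze the permanent poset, several contraction
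operations on permutations, and a separate cycle-shortening argument with many
cases in the affine setting. Three of its steps end in a computer check. None of
this is needed here. We do keep the plan of \cite{BCL}, which organizes the
proof around the graphs $G_R$. Lemmas~\ref{lem:commute}--\ref{lem:segments} and
the dictionary with reduced words are routine and appear there in essentially
the same form.

The idea of placing the orders for $w\in\Sym_n$ inside the classical ones is due
to Hothem \cite{Hothem}. He works with chains between two sets that are
constructed level by level, and their consistency is a central technical point
of his proof. Our sets $L$ and $L\cup\Inv_{k+1}(w)$ play the same role. What is
new is the closed formula \eqref{eq:L}, together with a direct verification that
also applies to affine permutations. For $w\in\Sym_n$ and $k=2$, Zhu \cite{Zhu}
gave an independent proof that $\cG(w)$ has a unique source and sink, by a case
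analysis on four values.

Acyclicity in the classical case (Lemma~\ref{lem:classical}) is a theorem of
Felsner and Weil \cite[Lemma 10]{FW}; see also \cite{Ziegler}. We prove it by
the familiar device, also used in \cite{BCL}, of separating the vertices by
means of the largest entry. Lemma~\ref{lem:barrier} extends this device to an
entry that need not be the largest, which is what the affine case requires.
Lemma~\ref{lem:sort} is a variant of the suffix set construction of \cite{BCL}.
Because it produces an admissible order by sorting, it does not need acyclicity
at the next level, and so it covers the affine case too.

\subsection*{Outline}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:main} proves
Theorems~\ref{thm:finite} and~\ref{thm:interval}, with arguments written to
apply equally to affine permutations when $k=2$. Section~\ref{sec:affine}
supplies the remaining steps for Theorem~\ref{thm:affine}. The counterexample is
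in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric and Affine Symmetric Groups}\label{sub:groups}

The group $\Aff_n$ consists of the bijections $w:\Z\to\Z$ with $w(x+n)=w(x)+n$
and $w(1)+\dots+w(n)=\binom{n+1}{2}$. It is trivial for $n=1$, so we take
$n\ge2$ in the affine case. The generator $s_i$, with $i$ read modulo $n$,
exchanges $i+mn$ and $i+1+mn$ for all $m$. The set $\Inv_2(w)$ consists of the
pairs $x<y$ with $w^{-1}(x)>w^{-1}(y)$, up to translation by multiples of $n$.

We use the following standard facts \cite[Ch.~3 and Sec.~8.3]{BB}. An affine
permutation is determined by its inversion set, and $u\le w$ in weak order if
and only if $\Inv_2(u)\subseteq\Inv_2(w)$. The covers are $u\lessdot us_i$ for
$u(i)<u(i+1)$, and such a cover adds the single inversion $\{u(i),u(i+1)\}$.
Reduced words for $w$ thus correspond to maximal chains of $[\id,w]$. The
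\defn{reflection order} of a reduced word lists $\Inv_2(w)$ in the order in
which its chain adds the inversions.

\subsection{Packets and Inversions}\label{sub:packets}

Let $E=[n]$ if $w\in\Sym_n$, and let $E=\Z$ if $w$ is affine. We write a subset
of $E$ in increasing order as $X=[x_1,\dots,x_m]$ and put
$X_i=X\setminus\{x_i\}$. The \defn{packet} of $X$ is $P(X)=\{X_1,\dots,X_m\}$.
Its \defn{lex} order is $(X_m,\dots,X_1)$ and its \defn{antilex} order is
$(X_1,\dots,X_m)$. Initial segments of these two orders are called
\defn{prefixes} and \defn{suffixes}, respectively.

A family $U\subseteq\binom{E}{m}$ is \defn{classically consistent} if it meets
the packet of every $Q\in\binom{E}{m+1}$ in a prefix or suffix. Equivalently,
the $0/1$ sequence recording which of $Q_1,\dots,Q_{m+1}$ lie in $U$ is always
monotone. Ziegler's poset $\cC(n,m)$ consists of these families for $E=[n]$. Its
order is generated by \defn{single step inclusions} $U\subset U\cup\{X\}$.

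Define a partial order on $E$ by
\[
x\prec y\quad\Longleftrightarrow\quad x<y\ \text{ and }\ w^{-1}(x)>w^{-1}(y).
\]
The ascents of $X$ are then the indices $i$ with $x_i\not\prec x_{i+1}$. We call
$X$ an \defn{inversion} if it has no ascent, that is, if it is a chain of
$\prec$. We call $X$ a \defn{quasi-inversion} if exactly one of its pairs is
incomparable. By transitivity that pair is $x_i,x_{i+1}$, where $i$ is the only
ascent, and the inversions in $P(X)$ are $X_i$ and $X_{i+1}$. Conversely, if
$P(X)$ contains two inversions, then at most one pair in $X$ is incomparable, so
$X$ is an inversion or a quasi-inversion.

For $w\in\Sym_n$, let $\Inv_m(w)$ be the set of inversions of size $m$. For
affine $w$, the order $\prec$ is invariant under translation by $n$, congruent
integers are incomparable, and comparable integers are a bounded distance apart.
For $m\ge2$ we then let $\Inv_m(w)$ be the finite set of inversions of size $m$
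modulo translation by multiples of $n$. We use the same letter for an inversion
and its class, and we regard a subset of $\Inv_m(w)$ as a translation-invariant
family of subsets of $\Z$. The affine case $m=1$ is treated in
Section~\ref{sub:first}.

\subsection{Higher Bruhat Orders}

The next two definitions are from \cite{BCL}.

\begin{definition}\label{def:permanent}
A quasi-inversion $Z$ of size $k+1$ with ascent $i$ gives the
\defn{quasi-inversion relation}
\[
Z_i<Z_{i+1}\ \text{ if $k-i$ is odd},\qquad Z_{i+1}<Z_i\ \text{ if $k-i$ is even}.
\]
For $w\in\Sym_n$, these relations generate the \defn{permanent poset}
$\cP_w(n,k)$ on $\Inv_k(w)$. For affine $w$ and $k\ge2$, one uses only those $Z$
whose entries are distinct modulo $n$, and one adds the \defn{congruence
relations}
\[
X<X+v_i\ \text{ if $k-i$ is odd},\qquad X+v_i<X\ \text{ if $k-i$ is even},
\]
whenever both sides are inversions. Here $0<i<k$, and $X+v_i$ is obtained by
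adding $n$ to the last $k-i$ entries of $X$.
\end{definition}

We do not assume antisymmetry. Linear extensions and lower order ideals are
understood in terms of the generating relations, and in the cases of our
theorems antisymmetry follows from the admissible orders that we construct.

\begin{definition}
A total order $\rho$ on $\Inv_k(w)$ is \defn{admissible} if it is a linear
extension of $\cP_w(n,k)$ and orders $P(Z)$ by lex or antilex for each
$Z\in\Inv_{k+1}(w)$. The admissible orders form the set $\cA_w(n,k)$. The
\defn{reversal set} $\Rev(\rho)$ consists of the $Z\in\Inv_{k+1}(w)$ whose
packets are in antilex order.

Two elements of $\Inv_k(w)$ \defn{commute} if they are incomparable in
$\cP_w(n,k)$ and lie in no common packet $P(Z)$, where the entries of $Z$ are
distinct modulo $n$. A \defn{commutation} exchanges two consecutive entries of
$\rho$ that commute. If $Z\in\Inv_{k+1}(w)$ and $P(Z)$ occupies consecutive
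places of $\rho$ in lex order, the \defn{flip} at $Z$ reverses these places. The
poset $\cB_w(n,k)$ consists of the commutation classes of admissible orders,
with the order generated by flips.

A set $R\subseteq\Inv_m(w)$ is \defn{consistent} if it is a lower order ideal of
$\cP_w(n,m)$ and meets $P(Q)$ in a prefix or suffix for each
$Q\in\Inv_{m+1}(w)$. The poset $\cC_w(n,m)$ consists of the consistent sets,
with the order generated by single step inclusions.
\end{definition}

At the levels that occur in Theorem~\ref{thm:affine}, the congruence relations
need no separate treatment.

\begin{lemma}\label{lem:congruence}
For affine $w$ and $k\in\{2,3\}$, the poset $\cP_w(n,k)$ is generated by the
relations of all quasi-inversions in $\binom{\Z}{k+1}$, including those with
congruent entries.
\end{lemma}

\begin{proof}
The congruence relation between $X$ and $X+v_i$ is the relation of the
quasi-inversion $X\cup\{x_k+n\}$ if $i=k-1$, and of $X\cup\{x_1-n\}$ if $i=1$.
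Conversely, let $Z$ be a quasi-inversion with two congruent entries. They form
its incomparable pair, so $z_{i+1}=z_i+mn$ at the ascent $i$. Replacing this
pair by any one of the values $z_i+jn$ with $0\le j\le m$ gives an inversion, so
by transitivity we may assume $m=1$. If $i\in\{1,k\}$, the relation of $Z$ is
one of the congruence relations just described. Otherwise $k=3$ and
$Z=[a,b,b+n,c]$, and its relation is the composite of the congruence relations
$[a,b+n,c]<[a,b+n,c+n]<[a,b,c]$.
\end{proof}

\section{Higher Bruhat Orders and Reversal Graphs}\label{sec:main}

In this section we work in either of two cases:
\[
\text{(F)}\quad w\in\Sym_n\text{ and }k\ge1,
\qquad\qquad
\text{(A)}\quad w\in\Aff_n\text{ and }k=2.
\]
In both, $\Inv_k(w)$ and $\Inv_{k+1}(w)$ are finite. By
Lemma~\ref{lem:congruence}, their permanent posets are generated by the
relations of all quasi-inversions in $E$.

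\subsection{Reversal Graphs}

\begin{definition}
For $U\subseteq\binom{E}{k+1}$, let $\Gamma(U)$ be the directed graph on
$\binom{E}{k}$ that has, for each $Z\in\binom{E}{k+1}$ and all $i<j$, the edge
\[
Z_i\to Z_j\ \text{ if }Z\in U,\qquad Z_j\to Z_i\ \text{ if }Z\notin U.
\]
For $R\subseteq\Inv_{k+1}(w)$, put $\widehat R=R\cup L$, with
$L\subseteq\binom{E}{k+1}$ as in \eqref{eq:L}. Let $\Gamma_R$ be the subgraph of
$\Gamma(\widehat R)$ induced on the inversions. The \defn{reversal graph} $G_R$
is $\Gamma_R$ in case (F), and the quotient of $\Gamma_R$ by translation in
case (A).
\end{definition}

An edge of $\Gamma_R$ lies in the packet of an inversion or of a
quasi-inversion $Z$. In the first case it follows the antilex order if $Z\in R$
and the lex order otherwise. In the second case it is the relation of $Z$, by
the definition of $L$. So $G_R$ is the reversal graph of \cite{BCL} up to
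transitive closure, and for any total order $\rho$ on $\Inv_k(w)$,
\begin{equation}\label{eq:respect}
\rho\in\cA_w(n,k)\text{ and }\Rev(\rho)=R
\quad\Longleftrightarrow\quad
\text{every edge of $G_R$ points forward in }\rho.
\end{equation}

\begin{example}
For $k=2$, the set $L$ consists of the triples that form a $132$ or $312$
pattern in $w$. If $w=(4,2,3,1)$, then $L=\{234\}$ and
$\Inv_3(w)=\{124,134\}$, with the relation $134<124$. The consistent sets are
$\emptyset$, $\{134\}$, and $\{134,124\}$. Adding $234$ turns them into three
suffixes of $P(1234)$.
\end{example}

The following theorem is proved in Section~\ref{sub:acyclic} for case (F) and in
Section~\ref{sub:winding} for case (A). We first draw its consequences.

\begin{theorem}\label{thm:acyclic}
A set $R\subseteq\Inv_{k+1}(w)$ is consistent if and only if $G_R$ is acyclic.
\end{theorem}

\begin{lemma}\label{lem:commute}
The commutation class of $\rho\in\cA_w(n,k)$ is the set of all admissible orders
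with reversal set $R=\Rev(\rho)$.
\end{lemma}

\begin{proof}
Two vertices joined by an edge of $G_R$ lie in the packet of an inversion or are
comparable in $\cP_w(n,k)$, so they do not commute. Two consecutive entries of
$\rho$ that are not joined do commute. Indeed, they share no packet, and being
consecutive they could be comparable only through a single generating relation,
which would be an edge. By \eqref{eq:respect}, commutations therefore preserve
admissibility and the reversal set.

If $\rho'\neq\rho$ is admissible with reversal set $R$, then some two
consecutive entries of $\rho$ occur in the opposite order in $\rho'$. They are
not joined, so they commute. Exchange them, and use induction on the number of
pairs that $\rho$ and $\rho'$ order differently.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $Z\in\Inv_{k+1}(w)\setminus R$ and $R'=R\cup\{Z\}$. The flip at $Z$ turns an
admissible order with reversal set $R$ into one with reversal set $R'$. If $R$
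and $R'$ are both reversal sets, then some admissible order with reversal set
$R$ permits this flip.
\end{lemma}

\begin{proof}
The graphs $G_R$ and $G_{R'}$ differ by reversing all edges between members of
$P(Z)$. (In case (A), the entries of $Z$ are distinct modulo $n$. Hence the
$Z_i$ are distinct classes, and every edge between two of them comes from a
translate of $Z$.) The first claim follows from \eqref{eq:respect}.

If $R$ and $R'$ are reversal sets, then both graphs are acyclic. Collapse $P(Z)$
to one vertex and discard the edges within it. The two graphs give the same
graph $H$. A cycle of $H$ would have to use the new vertex, and so would give a
path, present in both graphs, from some $A\in P(Z)$ to some $B\in P(Z)$ with
$B\neq A$. One of the two graphs contains the edge $B\to A$, which is a
contradiction. Thus $H$ is acyclic. List its vertices with all edges pointing
forward, and replace the new vertex by $P(Z)$ in lex order.
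\end{proof}

\subsection{Consistent Sets and Maximal Chains}

\begin{lemma}\label{lem:segments}
Let $m\ge2$. A total order on $\Inv_m(w)$ is admissible if and only if all of
its initial segments are consistent.
\end{lemma}

\begin{proof}
A total order is a linear extension exactly when its initial segments are lower
order ideals. An ordering of a packet is lex or antilex exactly when each of its
initial segments is a prefix or a suffix, since its first element then
determines the rest.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $\rho\in\cA_w(n,k)$, and suppose $R=\Rev(\rho)$ is consistent. Then $R$ is
an initial segment of some order in $\cA_w(n,k+1)$.
\end{lemma}

\begin{proof}
Write $Z^-$ for $Z$ with its last entry removed. Sort $\Inv_{k+1}(w)$ by the
following rules, each of which breaks the ties left by the previous ones.
\begin{enumerate}[label=(\roman*)]
\item The members of $R$ come first.
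\item Sort by the position of $Z^-$ in the \emph{reverse} of $\rho$.
\item Among sets with the same $Z^-$, sort by increasing last entry $z$ within
$R$, and by increasing $w^{-1}(z)$ outside $R$.
\end{enumerate}
In case (A), rule (iii) is applied to representatives with the same $Z^-$. We
check that the resulting order is admissible. Let $Q\in\binom{E}{k+2}$ and
$Y=Q_{k+2}$, so that
\[
(Q_i)^-=Y_i\quad(i\le k+1),\qquad (Q_{k+2})^-=Y_{k+1}.
\]

Suppose $Q$ is an inversion. If $Y\in R$, then $R\cap P(Q)$ is a prefix and
$\rho$ orders $P(Y)$ by antilex. Rules (i) and (ii) therefore agree with the lex
order on $P(Q)$. The only possible tie is between $Q_{k+2}$ and $Q_{k+1}$, both
in $R$, and (iii) puts $Q_{k+2}$ first. If $Y\notin R$, then $R\cap P(Q)$ is a
suffix and $\rho$ orders $P(Y)$ by lex, so (i) and (ii) agree with the antilex
order on $P(Q)$. The same tie can occur outside $R$, and (iii) puts $Q_{k+1}$
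first because $q_{k+1}\prec q_{k+2}$.

Suppose $Q$ is a quasi-inversion with ascent $i$ and relation $A<B$. Rule (i)
never puts $B$ before $A$, since $R$ is a lower order ideal. If $i\le k$, then
$Y$ is a quasi-inversion with the same ascent and one entry fewer. Its relation
is therefore $B^-<A^-$, and (ii) puts $A$ first. If $i=k+1$, then $A=Q_{k+2}$
and $B=Q_{k+1}$. Both versions of (iii) put $A$ first, since $q_{k+1}<q_{k+2}$
and $w^{-1}(q_{k+1})<w^{-1}(q_{k+2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We prove (a)--(c) in both cases (F) and (A). By Theorem~\ref{thm:acyclic} and
\eqref{eq:respect}, the reversal sets are exactly the consistent sets.
Lemma~\ref{lem:commute} shows that $\Rev$ is a bijection
$\cB_w(n,k)\to\cC_w(n,k+1)$, and Lemma~\ref{lem:flip} shows that flips
correspond exactly to single step inclusions. This proves (a).

Every consistent set is a reversal set, so by Lemmas~\ref{lem:sort}
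and~\ref{lem:segments} it lies on a chain of single step inclusions from
$\emptyset$ to $\Inv_{k+1}(w)$. This proves (b). It follows that the maximal
chains correspond to the total orders on $\Inv_{k+1}(w)$ whose initial segments
are all consistent, and Lemma~\ref{lem:segments} gives (c).
\end{proof}

\subsection{Acyclicity of $G_R$}\label{sub:acyclic}

We begin with two lemmas that do not involve $w$. In them, $E$ may be any set of
integers.

\begin{lemma}\label{lem:barrier}
Let $k\ge1$ and let $U\subseteq\binom{E}{k+1}$ be classically consistent.
Suppose $z\in E$ is not the second largest entry of any member of $U$. Then no
edge of $\Gamma(U)$ enters the set
\[
D_z(U)=\Bigl\{Y\in\tbinom{E}{k}:\ \max Y<z,\ \ Y\cup\{z\}\notin U\Bigr\}
\]
from outside.
\end{lemma}

\begin{proof}
Let $X\to Y$ be an edge with $Y\in D_z(U)$. Put $Z=X\cup Y$ and
$Q=Z\cup\{z\}$.

Suppose $\max Z\ge z$. Then $Y=Z_{k+1}$, so the direction of the edge gives
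$Z\in U$. As $Y\cup\{z\}\notin U$, we have $\max Z>z$. Now $Q_1\notin U$ by the
hypothesis on $z$, while $Q_{k+1}=Z\in U$ and $Q_{k+2}=Y\cup\{z\}\notin U$. This
contradicts classical consistency.

Hence $\max Z<z$ and $Z=Q_{k+2}$. Write $X=Z_i$ and $Y=Z_j$, so that
$Q_i=X\cup\{z\}$ and $Q_j=Y\cup\{z\}\notin U$. If $Z\in U$, then $i<j<k+2$. If
$Z\notin U$, then $j<i<k+2$. In either case monotonicity along $P(Q)$ forces
$Q_i\notin U$, so $X\in D_z(U)$.
\end{proof}

\begin{lemma}[Felsner--Weil \cite{FW}]\label{lem:classical}
If $U\subseteq\binom{E}{k+1}$ is classically consistent, then $\Gamma(U)$ is
acyclic.
\end{lemma}

\begin{proof}
We use induction on $k$; for $k=0$ there are no edges. Suppose $C$ is a directed
cycle, and let $z$ be the largest entry of any vertex of $C$. We may discard the
elements of $E$ larger than $z$. Then Lemma~\ref{lem:barrier} applies to $U$ and
to its complement $U^c$, whose graph is the reverse of $\Gamma(U)$. So a cycle
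that meets $D_z(U)$ or $D_z(U^c)$ stays inside that set. These two sets together
consist of the vertices that omit $z$. Since one vertex of $C$ contains $z$, all
of them do. Deleting $z$ gives a cycle in $\Gamma(U')$, where
\[
U'=\Bigl\{Y\in\tbinom{E\setminus\{z\}}{k}:Y\cup\{z\}\in U\Bigr\}.
\]
This family is classically consistent, which contradicts the induction
hypothesis.
\end{proof}

We now return to $w$. The next proposition is the heart of the proof. Besides
cases (F) and (A), it also covers affine $w$ with $k=1$.

\begin{proposition}\label{prop:completion}
For $R\subseteq\Inv_{k+1}(w)$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $R$ is consistent.
\item $\widehat R$ is classically consistent.
\item $\Gamma_R$ is acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $Q\in\binom{E}{k+2}$. Let $\chi_j=1$ if $Q_j\in\widehat R$, and $\chi_j=0$
otherwise. If $Q$ is an inversion, then $\chi$ is monotone exactly when
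$R\cap P(Q)$ is a prefix or suffix.

Otherwise, let $i$ be the last ascent of $Q$, and let $\varepsilon\in\{0,1\}$ be
the parity of $k-i$. The last ascent of $Q_j$ is $i-1$ for $j<i$, and it is $i$
for $j>i+1$. Thus
\[
\chi=(1-\varepsilon,\dots,1-\varepsilon,\ \chi_i,\ \chi_{i+1},\
\varepsilon,\dots,\varepsilon).
\]
This sequence has at least three terms, so it fails to be monotone exactly when
\begin{equation}\label{eq:bad}
\chi_i=\varepsilon\quad\text{and}\quad\chi_{i+1}=1-\varepsilon.
\end{equation}
Assume \eqref{eq:bad}. Neither $Q_i$ nor $Q_{i+1}$ has an ascent beyond $i$, and
$i$ is not an ascent of $Q_i$. Also, $i$ is not an ascent of $Q_{i+1}$, or else
$\chi_{i+1}=\varepsilon$. Likewise $i-1$ is not an ascent of $Q_i$, or else
$\chi_i=1-\varepsilon$. When $i>1$, this last fact gives
\[
w^{-1}(q_{i-1})>w^{-1}(q_{i+1})>w^{-1}(q_i),
\]
so $i-1$ is not an ascent of $Q_{i+1}$ either. The sets $Q_i$ and $Q_{i+1}$
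share their first $i-1$ entries, and hence have the same ascents. Since
$\chi_i\ne\chi_{i+1}$, they must have none. Therefore \eqref{eq:bad} can occur
only when $Q$ is a quasi-inversion.

For a quasi-inversion $Q$, the relation in $\cP_w(n,k+1)$ is $Q_{i+1}<Q_i$ if
$\varepsilon=1$ and $Q_i<Q_{i+1}$ if $\varepsilon=0$. So \eqref{eq:bad} says
precisely that $R$ contains the larger side of this relation and not the
smaller. This proves that (a) and (b) are equivalent.

Lemma~\ref{lem:classical} shows that (b) implies (c). Finally, suppose (a)
fails. By the above, there are $Q$ and $h<j<l$ such that
$\chi_h=\chi_l\neq\chi_j$ and at least two of $Q_h,Q_j,Q_l$ are inversions.
Their pairwise intersections are then inversions as well, and
\[
Q_h\cap Q_j\ \to\ Q_h\cap Q_l\ \to\ Q_j\cap Q_l\ \to\ Q_h\cap Q_j
\]
is a cycle of $\Gamma_R$ if $\chi_h=1$. Its reverse is a cycle if $\chi_h=0$.
\end{proof}

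In case (F) we have $G_R=\Gamma_R$. So Proposition~\ref{prop:completion} proves
Theorem~\ref{thm:acyclic} in that case, and the proof of
Theorem~\ref{thm:finite} is complete.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By Proposition~\ref{prop:completion}, $R\mapsto\widehat R$ is a bijection onto
the classically consistent families $U$ with
$L\subseteq U\subseteq L\cup\Inv_{k+1}(w)$. The map and its inverse preserve
single step inclusions. By Theorem~\ref{thm:finite}(b), each such $U$ lies in
the stated interval.
\end{proof}

\section{The Affine Case}\label{sec:affine}

In this section $w\in\Aff_n$.

\subsection{The First Affine Higher Bruhat Order}\label{sub:first}

At level one, the conventions of \cite{BCL} amount to the following. An
admissible order is a total order on $\Z$ that is invariant under translation by
$n$ and places $x$ before $y$ whenever $x<y$ and $x\not\prec y$. There are no
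commutations, and a flip reverses all translates of an adjacent pair at once.
The description of inversion sets by such orders is well known (see \cite{BS}),
and we include the argument.

\begin{proof}[Proof of Theorem~\ref{thm:affine}(a) and (b)]
For $k=1$ we have $L=\emptyset$, and $\Gamma_R$ is the tournament obtained from
the usual order on $\Z$ by reversing the pairs in $R$. It is a total order
exactly when it is acyclic. By Proposition~\ref{prop:completion}, $\Rev$ is thus
a bijection $\cA_w(n,1)\to\cC_w(n,2)$.

An admissible order $\rho$ reverses only pairs at bounded distance, so it has
finite intervals and no first or last element. We may therefore list it as
$\dots,u(0),u(1),\dots$ for a bijection $u:\Z\to\Z$. Translation by $n$ is an
automorphism of $\rho$ that moves each element forward and has $n$ orbits, so
$u(i+n)=u(i)+n$. The sum $u(1)+\dots+u(n)$ is congruent to $\binom{n+1}{2}$
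modulo $n$, and shifting the list by one place changes it by $n$. Hence exactly
one listing has $u\in\Aff_n$. Then $\Inv_2(u)=\Rev(\rho)$, so $u\le w$.
Conversely, the one-line notation of any $u\le w$ is an admissible order. Under
these bijections, both flips and single step inclusions correspond to the covers
$u\lessdot us_i$.
\end{proof}

\subsection{The Second Affine Higher Bruhat Order}

\begin{proof}[Proof of Theorem~\ref{thm:affine}(c)--(g)]
Parts (e) and (g) are case (A) of the proof of Theorem~\ref{thm:finite}. By (a)
and (b), reduced words correspond to maximal chains of $\cC_w(n,2)$, and their
reflection orders record the elements added along these chains. So
Lemma~\ref{lem:segments} gives (c).

For (d), we may assume $n\ge3$, since for $n=2$ the reduced word is unique. Let
$X$ and $Y$ be the inversions added by consecutive letters $i$ and $j$ of a
reduced word, and let $R$ be the reversal set of its reflection order. If
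$j\equiv i\pm1\pmod n$, then $X$ and $Y$ have representatives that share an
entry. They are joined in $G_R$ and do not commute. Otherwise their four entries
are distinct modulo $n$. Then they are not joined, so they commute by the proof
of Lemma~\ref{lem:commute}, and exchanging the letters exchanges $X$ and $Y$.
Thus the two notions of commutation agree.

Next let $u$ be the product of an initial part of the word, and let $a,b,c$ be
$u(i),u(i+1),u(i+2)$. If the word continues with $i,i+1,i$, then $a<b<c$ and
these letters add $[a,b],[a,c],[b,c]$. The letters $i+1,i,i+1$ add the same
inversions in the opposite order. So a directed braid move is a flip.
Conversely, the letter that adds an inversion is the current position of its
smaller entry. If three consecutive letters add $[a,b],[a,c],[b,c]$ and the
first letter is $i$, then $a$ and $b$ move to positions $i+1$ and $i$. Hence the
other two letters are $i+1$ and $i$, and every flip is a directed braid move.
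By (e) and Lemma~\ref{lem:flip}, the flips are exactly the covers of
$\cB_w(n,2)$. This proves (d), and (f) follows from (d) and
Lemma~\ref{lem:commute}.
\end{proof}

\subsection{Acyclicity of $G_R$ for Affine Permutations}\label{sub:winding}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic} in case (A)]
A cycle of $\Gamma_R$ projects to a closed walk in $G_R$. So if $G_R$ is
acyclic, then $R$ is consistent by Proposition~\ref{prop:completion}.

Now suppose that $R$ is consistent and $G_R$ has a cycle. The cycle lifts to a
directed walk in $\Gamma_R$ from some $X$ to a translate $X+mn$, and $m\ne0$ by
Proposition~\ref{prop:completion}.

We may assume $m<0$ by symmetry. To see this, put $x^*=n+1-x$ and
$w^*(x)=w(x^*)^*$. The reflection $x\mapsto x^*$ carries the inversions and
quasi-inversions of $w$ to those of $w^*$, and it exchanges lex with antilex. It
sends ascent $i$ of a set of size $r$ to ascent $r-i$. By
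Definition~\ref{def:permanent}, it therefore preserves the relations of
quasi-inversions of size $3$ and reverses those of size $4$. Hence
$R'=\{Z^*:Z\in\Inv_3(w)\setminus R\}$ is consistent for $w^*$, and $X\mapsto X^*$
is an isomorphism $\Gamma_R\to\Gamma_{R'}$. This isomorphism changes the sign of
$m$.

Choose $z\in\Z$ maximal for $\prec$, which is possible because chains have at
most $n$ elements. A triple with middle entry $z$ has last ascent $2$, so it is
not in $\widehat R$. Since $\widehat R$ is classically consistent,
Lemma~\ref{lem:barrier} shows that no edge enters $D_z(\widehat R)$.

Joining translates of our walk gives a walk from $X-jmn$ to $Y=X+jmn$ for every
$j\ge1$. For large $j$, the entries of $X-jmn$ exceed $z$, so the walk starts
outside $D_z(\widehat R)$. On the other hand, the entries of $Y$ are then so far
below $z$ that $Y\cup\{z\}$ has last ascent $2$. So $Y\in D_z(\widehat R)$,
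which is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:affine}.

\section{Conclusion and Open Problems}\label{sec:open}

The reflection used in Section~\ref{sub:winding} depends on the parity of $k$.
For $k=3$ it no longer rules out cycles that wind in the positive direction, and
such cycles do occur.

\begin{proposition}\label{prop:counter}
Let $w\in\Aff_8$ have window $(6,5,0,-1,10,9,4,3)$. Then
\[
R=\{[3,4,5,6],\ [7,8,9,10]\}
\]
lies in $\cC_w(8,4)$ but is not the reversal set of any order in $\cA_w(8,3)$.
\end{proposition}

\begin{proof}
Put $p_i=[4i-1,4i]$ and $q_j=[4j+5,4j+6]$. The one-line notation of $w$ is
$\dots,q_0,p_0,q_1,p_1,\dots$, with each pair written in decreasing order. Thus
each pair is a chain of $\prec$, and the only other relations put both entries
of $p_i$ below both entries of $q_j$ when $i-j\in\{0,1\}$. It follows that
$\Inv_5(w)=\emptyset$ and
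\[
\Inv_4(w)=\{[3,4,5,6],\ [3,4,9,10],\ [7,8,9,10],\ [7,8,13,14]\}.
\]
No two of these four sets share three residues modulo $8$, so $\cP_w(8,4)$ has
no quasi-inversion or congruence relations. Hence every subset of $\Inv_4(w)$ is
consistent.

An admissible order with reversal set $R$ would satisfy
\[
[3,4,10]<[3,9,10]<[7,9,10]<[7,8,10]<[7,8,14].
\]
The four steps are forced, respectively, by $[3,4,9,10]\notin R$, the
quasi-inversion $[3,7,9,10]$, the fact that $[7,8,9,10]\in R$, and the
quasi-inversion $[7,8,10,14]$. Both $\prec$ and $R$ are invariant under
translation by $4$, so the same reasoning gives $[7,8,14]<[11,12,18]$. But
$[11,12,18]=[3,4,10]$ in $\Inv_3(w)$, which is a contradiction.
\end{proof}

So part (a) of Theorem~\ref{thm:finite} does not extend to all affine
permutations. This $w$ has length $20$, while the computations in \cite{BCL} for
$n=8$ stop at length $15$. The example leaves the following questions open.

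\begin{problem}
For $w\in\Aff_n$ and $k\ge3$, which consistent sets are reversal sets? Does
$\cB_w(n,k)$ always have a unique minimal element and a unique maximal element?
\end{problem}

\end{document}
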